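\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title[Logit without Taste Shocks]{Logit without Taste Shocks:\\ Assignment, Search, and Identification with Many Hidden Traits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper derives the logit matching model of Choo and Siow (2006) from markets that contain no taste shocks. The surplus of a match is a function of the observed types plus a sum of interactions between $d$ pairs of hidden traits, so it is not separable. We let $d$ grow in proportion to $\log n$, where $n$ is either the size of a frictionless assignment market or the speed of meetings in the search market of Shimer and Smith (2000). In both markets, and without parametric assumptions on types or traits, the distribution of observed types among matched pairs converges to the logit equilibrium, that is, to the entropic optimal transport plan. Its scale is the one at which the mutual information between the hidden traits of partners equals $\log n$. In the frictionless market, logit welfare comparisons are asymptotically exact, and the closed-form estimator of Bojilov and Galichon (2016) remains consistent.
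\end{abstract}

\maketitle

\noindent{\footnotesize \textbf{JEL codes}: C78, C25, D83.}

\section{Introduction}

People who look identical in the data make different matches. Since Choo and Siow \cite{CS}, the econometrics of matching with transfers has explained this by taste shocks with two special properties. The shocks are separable: what is unobserved about one partner never interacts with what is unobserved about the other. They also have an extreme value distribution. The equilibrium then solves an assignment problem penalized by entropy, and with Gaussian types and a quadratic surplus Bojilov and Galichon \cite{BG} solve and invert it in closed form. Both properties were chosen for tractability. A more natural explanation of the dispersion is that partners suit each other on many traits that the data do not record. This is exactly the interaction that separability excludes. Does anything of the logit model survive it?

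This paper shows that such interactions produce the logit model. A worker and a firm have observed types $x$ and $y$ and hidden traits $\xi_1,\dots,\xi_d$ and $\eta_1,\dots,\eta_d$. Their surplus is
\[
\Phi(x,y)+\sum_{r=1}^d\psi(\xi_r,\eta_r),
\]
with no shock of any kind. We study the frictionless assignment of $n$ workers to $n$ firms, and the search market of Shimer and Smith \cite{SS} in which the meeting rate is $n$ times the separation rate. Let $R(\sigma)$ be the mutual information between partners in the logit equilibrium of scale $\sigma$ for a single hidden trait. Suppose that $d\to\infty$ and
\begin{equation}\label{scale}
\frac{\log n}{d}\longrightarrow R(\sigma).
\end{equation}
We prove that in both markets the matching on observed types converges to the logit equilibrium with surplus $\Phi$ and scale $\sigma$. The hidden traits and the way in which agents meet affect the limit only through this number.

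It follows that logit estimators recover the complementarities in $\Phi$ up to scale. Since $\sigma$ depends neither on $\Phi$ nor on the distributions of observed types, the usual counterfactuals, which hold $\sigma$ fixed, are correct. The scale does depend on market size, however. With standard normal traits and $\psi=\lambda\xi\eta$, $\lambda>0$, it is asymptotically $\lambda n^{-2/d}(1-n^{-2/d})^{-1/2}$.

The difficulty is that the hidden surplus of a match is of order $d$, while the observed surplus is of order one. The usual coding arguments determine the former only up to $o(d)$, and so say nothing about the latter. Our main tool is a ratio limit theorem that holds for arbitrary equilibrium prices: for a typical worker, lowering the acceptance threshold by $s$ multiplies the mass of acceptable firms by $e^{s/\sigma}$. This property takes the place of the extreme value assumption.

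\textbf{Literature Review.} The logit model was extended to continuous types by Dupuy and Galichon \cite{DG} and to general separable shocks by Galichon and Salani\'e \cite{GS}. The closest paper to ours is by Chiappori, Nguyen and Salani\'e \cite{CNS}, who ask how far these methods withstand non-separability. They formulate a ``missing interaction'' model, in which the inner product of two hidden vectors is added to the surplus. Using \cite{BG}, they show that omitting independent Gaussian characteristics is harmless when logit shocks are present. For pair-specific shocks they give local results and simulations, and they conjecture that estimated complementarities have little bias. They report knowing of no study of the properties of non-separable matching. Our Theorem \ref{thm:assign} finds the limit of the missing interaction model with many traits and no singles. They also recall that frictions and heterogeneity are hard to distinguish in a cross-section. Our two limit theorems give an exact correspondence, with the same surplus function. Under non-transferable utility, Dagsvik \cite{Da} and Menzel \cite{Me} obtain logit matching functions from independent shocks with suitable tails. Here the $n^2$ surpluses are determined by $O(\log n)$ traits per agent, and the exponential tail is a conclusion.

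In optimal transport, the law of a matched pair is known as the expected batch plan. Bo\"it\'e, Delon and Nadjahi \cite{BDN} prove that in fixed dimension it converges to the unregularized plan. Relation (\ref{scale}) is the counterpart of the rate--distortion formula with a prescribed output distribution \cite{SLY}; see also \cite{BWO}. That an \emph{average} coordinate of a large system follows a Gibbs law is the conditioning principle of Csisz\'ar \cite{Cs}, whose entropy argument we use. The observed type is not an average coordinate, and it requires the finer Lemma \ref{lem:ratio}. That lemma is in the spirit of ratio limit theorems for random walks \cite{CE} and of the smoothness of inner products proved in \cite{RY}. We also borrow the cavity method of M\'ezard and Parisi \cite{MP} (see Aldous \cite{Al} for independent costs), the comparative statics of Shapley \cite{Sh}, and a counting device of Kleitman and Winston \cite{KW}. The convexity step in Lemma \ref{lem:logit} is modelled on the use of Jarzynski's identity \cite{Ja}.

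\textbf{Organization of the paper.} Section \ref{sec:model} describes the two markets. Section \ref{sec:main} states and proves the limit theorems, and then draws their consequences for identification and comparative statics. Section \ref{sec:concl} discusses their scope. The Appendix collects the standard facts that we use.

\textbf{Notation.} Type spaces are Polish and functions are Borel. Limits are taken as $d\to\infty$, and the index $d$ is usually omitted. We write $O_P(1)$ for a tight sequence and $o_P(1)$ for one that tends to zero in probability. The symbol $\|\cdot\|$ denotes the supremum norm of a function or the total variation norm of a measure. A function $g(x,y)$ is \emph{dominated} if $|g(x,y)|\le g_1(x)+g_2(y)$ with $g_1$ and $g_2$ integrable.

\section{Model}\label{sec:model}

We first recall the logit benchmark. Let $P$ and $Q$ be distributions of types, let $\Phi$ be a dominated surplus, and let $\sigma>0$. For a coupling $\pi$ of $P$ and $Q$, let $I(\pi)$ be its relative entropy with respect to $P\otimes Q$. The \emph{logit equilibrium} $\pi_\Phi$ is the unique coupling that attains
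\begin{equation}\label{logit}
\cW(\Phi)=\max_\pi\ \{\E_\pi\Phi-\sigma I(\pi)\}.
\end{equation}
Its density with respect to $P\otimes Q$ has the form $\exp\{(\Phi(x,y)-a(x)-b(y))/\sigma\}$ (Fact \ref{f:logit}). This is the equilibrium of \cite{DG} and \cite{BG}.

\subsection{Environment}

A worker is a pair $w=(x,\xi)$ and a firm is a pair $f=(y,\eta)$, where $\xi=(\xi_1,\dots,\xi_d)$ and $\eta=(\eta_1,\dots,\eta_d)$. Their distributions are $\bP=P\otimes p^d$ and $\bQ=Q\otimes q^d$, and we put $\bM=\bP\otimes\bQ$. Thus hidden traits are independent of each other and of the observed type. A single trait may itself be a vector of dependent attributes.

\medskip
\textbf{Assumption 1: Surplus.} A match yields
\[
\tilde\Phi(w,f)=\Phi(x,y)+\sum_{r=1}^d\psi(\xi_r,\eta_r),
\]
where $\Phi$ and $\psi$ are dominated and do not depend on $d$.

\medskip
\textbf{Assumption 2: Hidden Interactions.} For independent $\xi_1,\xi_2\sim p$ and $\eta_1,\eta_2\sim q$, there is no $c\ge0$ such that the double difference
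\begin{equation}\label{dd}
\psi(\xi_1,\eta_1)+\psi(\xi_2,\eta_2)-\psi(\xi_1,\eta_2)-\psi(\xi_2,\eta_1)
\end{equation}
lies in $c\mathbb{Z}$ almost surely.

\medskip
The case $c=0$ requires that hidden traits do interact. The cases $c>0$ are the usual non-lattice condition of local limit theorems.

\medskip
\textbf{Assumption 3: Thickness.} There is a $\sigma>0$ such that the density $\kappa$ of the logit equilibrium for $(p,q,\psi)$ at scale $\sigma$ satisfies
\[
\frac{\log n}{d}\to R:=\int\kappa\log\kappa\;dp\,dq,\qquad \int(\kappa^{1+\tau}+\kappa^{-\tau})\,dp\,dq<\infty\quad\text{for some }\tau>0.
\]

\medskip
The moment condition holds whenever $\psi$ is bounded, and also for Gaussian traits with a bilinear interaction. In these cases $R=R(\sigma)$ is continuous and strictly decreasing to zero (Fact \ref{f:family} and Theorem \ref{thm:cs}). Every limit of $d^{-1}\log n$ in $(0,R(0+))$ therefore determines exactly one $\sigma$. From now on $\pi_\Phi$ and $\cW$ refer to this $\sigma$. By Assumption 2, $\kappa$ is not constant and $R>0$.

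\medskip
\textbf{Assumption 4: Information.} Agents see all the characteristics of their potential partners. The data record only the observed types of matched pairs.

\subsection{Equilibrium Conditions}

In the \emph{assignment market}, workers $w_1,\dots,w_n$ and firms $f_1,\dots,f_n$ are drawn independently from $\bP$ and $\bQ$. As in \cite{BG}, everybody is matched. The stable matchings are the permutations $\varsigma$ that attain
\[
\cV(\Phi)=\max_\varsigma\frac1n\sum_{i}\tilde\Phi(w_i,f_{\varsigma(i)});
\]
see \cite{ShS}. Select one of them in any measurable way, and let $\hat\pi$ be the empirical distribution of the pairs $(x_i,y_{\varsigma(i)})$.

In the \emph{search market}, which is the two-sided version of \cite{SS}, the populations are continua and $\tilde\Phi$ is a flow. Unmatched agents meet at random, share the gains by Nash bargaining, and separate exogenously. The ratio of the meeting rate to the separation rate is $n$. An equilibrium consists of unmatched fractions $u(w),v(f)\ge0$, reservation flow values $a(w),b(f)$, and an acceptance probability $h(w,f)$. In terms of the rent $t=\tilde\Phi-a-b$, it satisfies $\1\{t>0\}\le h\le\1\{t\ge0\}$ and, for all $w$ and $f$,
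\begin{align}
1-u&=n u\int hv\,d\bQ, & 1-v&=nv\int hu\,d\bP,\label{steady}\\
a&=\gamma_1n\int t_+v\,d\bQ, & b&=\gamma_2n\int t_+u\,d\bP.\label{bellman}
\end{align}
The constants $\gamma_1,\gamma_2>0$ depend on the bargaining shares and on the rates of discount and separation, and they are held fixed. The measure of matched pairs is $\mu=nuvh\,\bM$. On the existence of equilibria see \cite{SS,LN}. Our result applies to all of them.

\section{Logit Limits}\label{sec:main}

We first describe the equilibrium of each market. The two proofs share one argument, which shows that any matching governed by acceptance thresholds is asymptotically logit. A search equilibrium has thresholds by definition, whereas in the assignment market they have to be constructed. We then turn to the inverse problem and to comparative statics.

\subsection{Equilibrium Problem}

\begin{theorem}\label{thm:assign}
Under Assumptions 1 to 3, the assignment market has the following properties.

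(i) $\cV(\Phi)-\cV(0)\to\cW(\Phi)$ in $L^1$.

(ii) The observed matching converges to the logit equilibrium:
\[
\sup_{\|g\|\le1}\E\left|\int g\,d\hat\pi-\int g\,d\pi_\Phi\right|\to0.
\]
In particular, the law of the observed types of a matched pair converges to $\pi_\Phi$ in total variation.
\end{theorem}

\begin{theorem}\label{thm:search}
Let Assumptions 1 to 3 hold, with $\Phi$ and $\psi$ bounded and $\psi\ge0$. Along any sequence of equilibria of the search market:

(i) The matched fraction tends to one, and the distribution of $(x,y)$ under $\mu$ converges to $\pi_\Phi$ in total variation.

(ii) The distribution of the rent $t$ under $\mu$ converges weakly to the exponential distribution with mean $\sigma$.
\end{theorem}

In the proofs we divide all payoffs by $\sigma$, so that $\sigma=1$. Then $\log\kappa=\psi-a_0-b_0$ for integrable one-sided functions $a_0$ and $b_0$. We put
\[
\ell(\xi,\eta)=\sum_r\log\kappa(\xi_r,\eta_r),
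\]
so that $e^\ell\bM$ is a coupling of $\bP$ and $\bQ$.

\subsection{Threshold Matchings}

Let $\xi\sim p^d$, and let $\omega$ be an auxiliary random element independent of $\xi$. Choose $r$ uniformly in $\{1,\dots,d\}$, and obtain $\xi'$ from $\xi$ by redrawing trait $r$. We call a function $a(\omega,\xi)$ \emph{regular} if $a(\omega,\xi')-a(\omega,\xi)=O_P(1)$.

In the next lemma, $\beta_\eta$ describes the prices asked by firms with traits $\eta$, and $Z_\xi(s)$ is the mass of firms that leave worker $\xi$ at least $s$. No regularity in $\eta$ is required.

\begin{lemma}\label{lem:ratio}
Let $\beta_\eta$ be measures on $\mathbb{R}$, which may depend on $\omega$, with $\int e^{-b}\beta_\eta(db)\le1$ for every $\eta$. Put
\[
Z_\xi(s)=\int\beta_\eta\big((-\infty,\ell(\xi,\eta)-s]\big)\,q^d(d\eta).
\]
Let $a$ be regular, and let $E$ be an event determined by $(\omega,\xi)$ on which $e^aZ_\xi(a)\ge e^{-o(d)}$. Then on $E$, uniformly for $s$ in bounded sets,
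\[
Z_\xi(a+s)=(1+o_P(1))\,e^{-s}Z_\xi(a).
\]
\end{lemma}

\begin{proof}
\textbf{One trait of an acceptable firm.} Put $G_\xi(s)=e^sZ_\xi(s)$. Let $\nu_{\xi,s}$ be the distribution of $\eta$ obtained by normalizing the integrand of $Z_\xi(s)$, and let $\nu^r_{\xi,s}$ be its $r$-th marginal. Since $\beta_\eta((-\infty,\ell-s])\le e^{\ell-s}$, the density of $\nu_{\xi,s}$ with respect to the product measure $e^{\ell(\xi,\cdot)}q^d$ is at most $1/G_\xi(s)$. By Fact \ref{f:ineq},
\[
\frac1d\sum_{r=1}^d\|\nu^r_{\xi,s}-\kappa(\xi_r,\cdot)q\|^2\le\frac2d\log\frac1{G_\xi(s)}.
\]
Fix $\delta>0$. Only boundedly many points of $\delta\mathbb{Z}$ lie within a given distance of $a$. Hence, for any random level $s\in\delta\mathbb{Z}$, even one that depends on $r$,
\begin{equation}\label{gibbs}
s-a=O_P(1),\quad \log G_\xi(s)=o_P(d)\quad\Longrightarrow\quad\|\nu^r_{\xi,s}-\kappa(\xi_r,\cdot)q\|=o_P(1).
\end{equation}
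This implication can be restricted to any event, and it also holds with $\xi'$ in place of $\xi$.

\textbf{Changing a trait and changing it back.} Put $D=\log\kappa(\xi_r',\cdot)-\log\kappa(\xi_r,\cdot)$, so that $\ell(\xi',\eta)=\ell(\xi,\eta)+D(\eta_r)$. Put $\bar q=\kappa(\xi_r,\cdot)q$ and $\bar q'=\kappa(\xi'_r,\cdot)q=e^D\bar q$. Draw $h_1,h_2$ independently from $q$, and let
\[
j_i=\lfloor D(h_i)/\delta\rfloor,\qquad C_i=\{h:\delta j_i\le D(h)<\delta(j_i+1)\}.
\]
The numbers $\bar q(C_i)$ and $\bar q'(C_i)$ are almost surely positive, and their joint law with $j_1,j_2$ does not depend on $d$. Consider the levels $s_0=\delta\lfloor a(\omega,\xi)/\delta\rfloor$, $s_1=s_0+\delta j_1$ and $s_2=s_1-\delta(j_2+1)$. Comparing integrands gives
\begin{align*}
Z_{\xi'}(s_1)\,\nu^r_{\xi',s_1}(C_1)&\ge Z_\xi(s_0)\,\nu^r_{\xi,s_0}(C_1),\\
Z_\xi(s_2)\,\nu^r_{\xi,s_2}(C_2)&\ge Z_{\xi'}(s_1)\,\nu^r_{\xi',s_1}(C_2).
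\end{align*}
On $E$, (\ref{gibbs}) applies to $(\xi,s_0)$. The first inequality then gives $\log G_{\xi'}(s_1)=o_P(d)$. As $a$ is regular, (\ref{gibbs}) applies to $(\xi',s_1)$. By the second inequality it applies to $(\xi,s_2)$ as well. Therefore, on $E$,
\[
\frac{Z_\xi(s_2)}{Z_\xi(s_0)}\ge(1-o_P(1))\frac{\bar q(C_1)}{\bar q'(C_1)}\frac{\bar q'(C_2)}{\bar q(C_2)}\ge(1-o_P(1))\,e^{-\delta(j_1+1-j_2)}.
\]
The variable $X=D(h_1)-D(h_2)$ has the law of (\ref{dd}) and is within $\delta$ of $\delta(j_1-j_2)$. Since $Z_\xi$ is nonincreasing, we obtain, on $E$ and outside an event of vanishing probability,
\begin{equation}\label{step}
Z_\xi(a+X-3\delta)\ge e^{-X-3\delta}Z_\xi(a).
\end{equation}

\textbf{All shifts.} Let $\mathcal{S}$ be the set of real $z$ such that
\[
\Prob\big(E,\ Z_\xi(a+z-\delta)<e^{-z-\delta}Z_\xi(a)\big)\to0
\]
for every $\delta>0$ and all $a$ and $E$ as in the statement. Let $z$ be in the support of $X$. By the law of large numbers, $\Prob(|X-z|<\delta\mid\omega,\xi)$ converges in probability to a positive constant. The event in the last display depends only on $(\omega,\xi)$, so (\ref{step}) shows that its probability vanishes when $\delta$ is replaced by $4\delta$. Hence $z\in\mathcal{S}$.

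The set $\mathcal{S}$ is closed because $Z_\xi$ is monotone. It is stable under addition because, for $z\in\mathcal{S}$, the function $a+z-\delta$ again satisfies the hypotheses, on $E$ minus an event of vanishing probability. The support of $X$ is symmetric, so $\mathcal{S}$ contains the closed group that it generates. By Assumption 2, $\mathcal{S}=\mathbb{R}$. This gives $Z_\xi(a+s)\ge(1-o_P(1))e^{-s}Z_\xi(a)$ for each $s$. The same bound for $a+s$ and the shift $-s$ gives the reverse inequality. Local uniformity follows from monotonicity.
\end{proof}

The lemma also holds with workers and firms exchanged.

We now allow $\Phi$ to depend on $d$, with $\|\Phi\|$ bounded. Let $H\ge0$ be a fixed bounded nondecreasing function that is positive on $(0,\infty)$. A sequence of finite measures $\mu$ on pairs $(w,f)$ is a \emph{threshold matching} if there are functions $u(w),v(f)\ge0$ and $a(w),b(f)$ such that, with $t=\Phi+\ell-a-b$:

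\begin{itemize}
\item[(T1)] The marginals of $\mu$ are within $o(1)$ of $\bP$ and $\bQ$ in total variation.
\item[(T2)] Under $\mu$, $t=O_P(1)$. For every $M$, the restrictions of $\mu$ and $uvH(t)\bM$ to $\{|t|\le M\}$ are within $o(1)$ in total variation.
\item[(T3)] The function $a$ is regular, with $\omega=x$. For some constant $c$, redrawing the observed type changes each of $a$, $b$, $\log u$, $\log v$ by at most $c$, with probability tending to one.
\item[(T4)] $\sup(ue^{-a})\,\sup(ve^{-b})\le e^{o(d)}$.
\end{itemize}

\begin{lemma}\label{lem:logit}
Under a threshold matching, the distribution of $(x,y)$ is within $o(1)$ of $\pi_\Phi$ in total variation.
\end{lemma}

\begin{proof}
By moving bounded one-sided functions from $\Phi$ into $a$ and $b$, we may assume that $e^\Phi$ is the density of $\pi_\Phi$. Draw $(w,f)$ from $\mu$, normalized, and draw $(x',y')$ independently from $\pi_\Phi$. Let primes denote values at $w'=(x',\xi)$ and $f'=(y',\eta)$, and put
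\[
D_1=\log(u'/u)-(a'-a),\qquad D_2=\log(v'/v)-(b'-b),\qquad D=D_1+D_2.
\]
Let $\cG$ be the event that these four increments are at most $c$ in absolute value. By (T1), the law of $(x,x',\xi)$ is within $o(1)$ of $P\otimes P\otimes p^d$, and $D_1$ changes sign when $x$ and $x'$ are exchanged. The same holds on the side of firms. Hence $\Prob(\cG)\to1$ and $\E[D;\cG]\to0$. We claim that, for any sequence of sets $C$,
\begin{equation}\label{claim}
\E\big[e^D\1_C(x',y');\cG\big]\le\mu\big((x,y)\in C\big)+o(1).
\end{equation}
Taking for $C$ the whole space gives $\E[e^D-1-D;\cG]\le o(1)$, so $D=o_P(1)$. Then (\ref{claim}) reads $\pi_\Phi(C)\le\mu((x,y)\in C)+o(1)$ for all sequences $C$, which proves the lemma.

\textbf{Proof of the claim.} Fix $M\ge1$ and $\delta>0$. Since $D$ is bounded on $\cG$, by (T2) it suffices to prove (\ref{claim}) with $\mu$ replaced on the left by $\1\{|t|\le M\}uvH(t)\bM$. Let $\Lambda=\bM\otimes P\otimes Q$ and $g=u'v'e^{\Phi}\1_C(x',y')\1_\cG$. Because $e^{D+\Phi'}uv=u'v'e^{\Phi+t'-t}$, the left side becomes
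\[
L=\int g\,e^{t'-t}H(t)\1\{|t|\le M\}\,d\Lambda.
\]
On the other hand, dropping $\1_\cG$, integrating out $(x,y)$ and using (T2) gives
\[
L':=\int g\,H(t')\1\{|t'|\le M+\delta\}\,d\Lambda\le\mu\big((x,y)\in C\big)+o(1).
\]

Given $(x,x')$, divide the triples $(y,y',\eta)$ allowed by $\cG$ into a bounded number of classes, on each of which $\Phi'-\Phi-(b'-b)$ varies by at most $\delta$. Fix a class and a triple $(x,x',\xi)$ allowed by $\cG$. On the class, $t'-t$ lies in an interval $[z,z+\delta]$ with $z$ bounded. Let $\zeta$ be the image under $t$ of the measure $g\,\bQ(df)Q(dy')$ restricted to the class. The contribution to $L$ is at most the first of the quantities
\begin{equation}\label{two}
e^{z+\delta}\int_{|s|\le M}H(s)\,\zeta(ds),\qquad \int_{|s+z|\le M}H(s+z)\,\zeta(ds),
\end{equation}
and the contribution to $L'$ is at least the second.

If $\zeta([-M,\infty))\le1/d$, the first quantity is $O(1/d)$. Otherwise we use Lemma \ref{lem:ratio} with $\omega=(x,x')$. Put $B=e^{c+2\|\Phi\|}\sup(ve^{-b})$. Let $\beta_\eta$ be the image, under $(y,y')\mapsto b-\Phi$, of the measure $B^{-1}v'e^\Phi\1_C\,Q(dy)Q(dy')$ restricted to the class. This kernel has the required normalization, and $\zeta([s,\infty))=Bu'Z_\xi(a+s)$. By (T4) and $u'\le e^cu$, the regular function $a-M$ satisfies the hypothesis of the lemma. So, outside a set of $(x,x',\xi)$ of vanishing probability, $\zeta([s,\infty))$ is proportional to $(1+o(1))e^{-s}$ on bounded sets. The ratio of the two quantities in (\ref{two}) is then $e^\delta(1+o(1))$.

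The exceptional set contributes $o(1)$ to $L$, by (T1), (T2) and the boundedness of $e^{D+\Phi'}$ on $\cG$. Thus $L\le e^\delta L'+o(1)$, and $\delta$ is arbitrary.
\end{proof}

\subsection{The Search Market}

\begin{proof}[Proof of Theorem \ref{thm:search}]
The right side of the first equation in (\ref{bellman}) is nonincreasing in $a(w)$. It follows that $|a(w)-a(w')|\le\sup_f|\tilde\Phi(w,f)-\tilde\Phi(w',f)|$. Also $0\le a\le\|\tilde\Phi\|=O(d)$. The same holds for $b$. Put
\[
\bar a=a-\sum_ra_0(\xi_r),\qquad\bar b=b-\sum_rb_0(\eta_r),\qquad z=\frac1d\Big(\int\bar a\,d\bP+\int\bar b\,d\bQ\Big),
\]
so that $t=\Phi+\ell-\bar a-\bar b$. A change in one trait, or in the observed type, moves each of $a,b,\bar a,\bar b$ by a bounded amount. They are therefore regular and have variance $O(d)$.

\textbf{Reservation values.} We show that $\liminf z\ge R$. Suppose that $z\to z_0<R$ along a subsequence. Let $\kappa_\theta$, $m(\theta)$ and $J(\theta)$ be as in Fact \ref{f:family} for $g=\log\kappa$, so that $m(1)=J(1)=R$. Put $\ell_\theta=\sum_r\log\kappa_\theta(\xi_r,\eta_r)$. Define $\theta_0\in[0,1)$ by $m(\theta_0)=\max(z_0,m(0))$, and put $J_0=J(\theta_0)<R$.

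Let $\theta>\theta_0$ and $\varepsilon>0$. Under the coupling $e^{\ell_\theta}\bM$, we have $t\ge1$ and $\ell_\theta\le d(J(\theta)+\varepsilon)$ with probability tending to one. By (\ref{bellman}),
\[
\bQ\big(nv\ge e^{d(J(\theta)+2\varepsilon)}\big)\le o(1)+e^{-d\varepsilon}\,n\int t_+v\,d\bM\to0.
\]
The same argument applies to $u$. Letting $\theta$ decrease to $\theta_0$, we find that for every $\varepsilon>0$ both $nu$ and $nv$ are at most $e^{d(J_0+\varepsilon)}$ with probability tending to one. In particular $u$ and $v$ tend to zero in probability, and the mass of $\mu$ tends to one.

The marginals of $\mu$ are bounded by $\bP$ and $\bQ$, and $t\ge0$ under $\mu$. Hence $\ell\ge dz_0-o_P(d)$ under $\mu$. The difference $\ell_{\theta_0}-\theta_0\ell$ is a sum of bounded functions of single traits, with mean $d(J_0-\theta_0z_0)$. So $\ell_{\theta_0}\ge dJ_0-o_P(d)$ under $\mu$. By Markov's inequality,
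\[
1-o(1)\le n^{-1}e^{2d(J_0+\varepsilon)}\,\bM\big(\ell_{\theta_0}\ge d(J_0-\varepsilon)\big)\le n^{-1}e^{d(J_0+3\varepsilon)}.
\]
This is impossible for small $\varepsilon$.

\textbf{Almost everybody is matched.} We have $\mu(\ell>d(R+\varepsilon))\le ne^{-d(R+\varepsilon)}\to0$. Together with $\liminf z\ge R$ and $t=O(d)$, this gives $\int t\,d\mu=o(d)$. By (\ref{steady}), (\ref{bellman}) and the variance bounds,
\[
(\gamma_1+\gamma_2)\int t\,d\mu=\int au\,d\bP+\int bv\,d\bQ=(1-\|\mu\|)\Big(\int a\,d\bP+\int b\,d\bQ\Big)+O(\sqrt d).
\]
The last bracket is at least $d(\int\psi\kappa\,dp\,dq-o(1))$, and $\int\psi\kappa\,dp\,dq>0$. Hence $\|\mu\|\to1$, which gives (T1).

\textbf{Threshold form.} Let $\tilde u=nu$ where $\bar a\ge\int\bar a\,d\bP-d^{2/3}$, and $\tilde u=0$ elsewhere. Let $\tilde v=v$ where $\bar b\ge\int\bar b\,d\bQ-d^{2/3}$, and $\tilde v=0$ elsewhere. Then $\tilde\mu=\tilde u\tilde vh\bM$ is within $o(1)$ of $\mu$. Condition (T4) holds for $\tilde u,\tilde v,\bar a,\bar b$, since $ne^{-dz+2d^{2/3}}\le e^{o(d)}$.

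Put $\Gamma_w(s)=\tilde u(w)\int\tilde v\,\1\{t\ge s\}\,d\bQ$. The density of the first marginal of $\tilde\mu$ lies between $\Gamma_w(0+)$ and $\Gamma_w(0)$, and it tends to one in probability. Apply Lemma \ref{lem:ratio} to $\bar a$, taking $\omega=x$ and $\beta_\eta$ proportional to the image of $\tilde v\,Q(dy)$ under $\bar b-\Phi$. Its hypothesis holds by (T4), and it gives $\Gamma_w(s)/\Gamma_w(0)\to e^{-s}$ in probability. As $\Gamma_w(s)\le1$ for every $s>0$, we get $\Gamma_w(0)\to1$, and so
\[
\Gamma_w(s)\to e^{-s}\quad\text{in probability.}
\]
This proves (ii). It also shows that $\mu(t=0)\to0$, so (T2) holds with $H=\1_{(0,\infty)}$.

Finally, if $w'$ differs from $w$ only in the observed type, then $t(w',f)\ge t(w,f)-4\|\Phi\|$. Hence $\Gamma_{w'}(0)/\tilde u(w')\ge\Gamma_w(4\|\Phi\|)/\tilde u(w)$, and $\tilde u(w')/\tilde u(w)\le e^{4\|\Phi\|}+o_P(1)$. Exchanging $w$ and $w'$, and repeating the argument for firms, gives (T3). Lemma \ref{lem:logit} proves (i).
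\end{proof}

\subsection{The Assignment Market}

The first step is to allow agents to stay single. The next lemma ensures that very few of them will do so.

\begin{lemma}\label{lem:complete}
Fix $\varepsilon>0$. For large $d$, with probability at least $1-e^{-d}$, any set of at least $n/d^2$ of the $n$ workers and any set of at least $n/d^2$ of the $n$ firms contain a pair with $\ell>d(R-\varepsilon/2)$.
\end{lemma}

\begin{proof}
Conditional expectations of $\kappa$ on products of finite partitions are bounded coupling densities. They have entropy at most $R$ and approximate $\kappa$ in $L^{1+\tau}$. By mixing one of them with a small amount of the constant density, we obtain a coupling density $\kappa'$, bounded above and away from zero, with
\[
J:=\int\kappa'\log\kappa'\,dp\,dq<R,\qquad\int\kappa'\log\kappa\,dp\,dq>R-\varepsilon/4.
\]
Let $\ell'=\sum_r\log\kappa'(\xi_r,\eta_r)$ and $\Pi'=e^{\ell'}p^d\otimes q^d$. Say that $\xi$ and $\eta$ are \emph{linked} if $\ell>d(R-\varepsilon/2)$ and $\ell'\le d(R+J)/2$. By Chernoff's bound and Assumption 3, the $\Pi'$-probability of not being linked is exponentially small in $d$.

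Let $F$ be any set with $q^d(F)\ge1/(2d^2)$. The function $\xi\mapsto\log\Pi'(F\mid\xi)$ has bounded differences, and it is at least $-\log(4d^2)$ with probability at least $1/(4d^2)$. By Fact \ref{f:ineq}, its mean is at least $-O(\sqrt{d\log d})$, and it exceeds $-d^{2/3}$ with probability $1-o(d^{-3})$. Put $k=\lfloor n/d^4\rfloor$. For large $d$, uniformly in $F$, every $\xi$ outside a set $B(F)$ of probability at most $d^{-3}$ therefore satisfies
\begin{equation}\label{link}
q^d(\eta\in F:\eta\text{ is linked to }\xi)\ge\tfrac12e^{-d(R+J)/2-d^{2/3}}\ge1/k.
\end{equation}

For a set $I$ of at most $k$ workers, let $F_I$ be the set of $\eta$ linked to none of them. Conditionally on these workers, the following holds with probability at least $1-e^{-n/(12d^2)}$, by Chernoff's bound. If $q^d(F_I)<1/(2d^2)$, fewer than $n/d^2$ firms have traits in $F_I$. Otherwise, fewer than $n/(2d^2)$ other workers have traits in $B(F_I)$. There are $e^{O(n/d^3)}$ sets $I$, so with probability at least $1-e^{-d}$ this holds for all of them.

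Now take any set of at least $n/d^2$ workers, and build a subset $I$ of it, starting from the empty set. As long as $q^d(F_I)\ge1/(2d^2)$, add a new member whose traits are outside $B(F_I)$. Such a member exists because $n/d^2>k+n/(2d^2)$. By (\ref{link}), each step reduces $q^d(F_I)$ by at least $1/k$, so the process stops with $|I|\le k$. At that point fewer than $n/d^2$ firms are linked to no member of $I$.
\end{proof}

\textbf{An auxiliary market.} Choose $\varepsilon=\varepsilon_d\to0$ so slowly that $d\varepsilon\to\infty$ and the conclusion of Lemma \ref{lem:complete} remains valid. Until the last step of the proof, $\Phi$ may depend on $d$ and $\|\Phi\|$ is bounded. Put
\[
S=\Phi+\ell-d(R-\varepsilon),\qquad\bar S=\Phi+\min\{\ell-d(R-\varepsilon),\,d/2\}.
\]
Replacing $\tilde\Phi$ by $S$ changes neither the stable matchings nor $\cV(\Phi)-\cV(0)$, and we make this replacement. Note that
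\begin{equation}\label{dens}
ne^S\le e^{o(d)}e^\ell.
\end{equation}
It follows that $n\bM(S\ne\bar S)\to0$ and $n\int(S-\bar S)\,d\bM\to0$.

For a finite set $\cM$ of workers and firms, let $W(\cM)$ be the largest total of $\bar S$ over all partial matchings. For large $d$, every agent's marginal contribution to $W$ lies in $[0,d]$. Let $\cN$ consist of the original market and $N-n$ further independent firms, where $n\le N\le n+n/d^2$. An optimal partial matching cannot leave both members of a pair with $\bar S>0$ single. On the event of Lemma \ref{lem:complete}, it therefore leaves at most $n/d^2$ workers single. Uniformly in $N$, we deduce that
\begin{equation}\label{compare}
\E\,|\cV(\Phi)-W(\cN)/n|\to0.
\end{equation}
Indeed, the further firms add at most $n/d$ to $W$, so we may take $N=n$. Then $n\cV\le W+\sum_{i,j}(S-\bar S)(w_i,f_j)$, and the sum has mean $o(n)$. Conversely, pairing the singles arbitrarily costs at most $\max_{i,j}(-S(w_i,f_j))_+$ per pair. This maximum is $O(d)$ in $L^2$, by the integrability of $\kappa^{-\tau}$ and a union bound. The fraction of singles is $O(d^{-2})$ in $L^2$. This proves (\ref{compare}).

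\textbf{Choosing the number of firms.} Define the coupling densities
\[
\kappa_2(\eta,\eta')=\int\kappa(\xi,\eta)\kappa(\xi,\eta')\,p(d\xi),\qquad\kappa_3(\xi,\eta')=\int\kappa(\xi,\eta)\kappa_2(\eta,\eta')\,q(d\eta)
\]
on single traits, and let $K_2$ and $K_3$ be their $d$-fold products. By Jensen's inequality, $\kappa_2$ and $\kappa_3$ lie in $L^{1+\tau}$ and have entropy less than $R$. The inequality is strict because $\kappa$ is positive and not constant. There are thus $c_0,s>0$ with $\int\kappa_i^{1+s}\le e^{s(R-2c_0)}$ for $i=2,3$. Evaluate $K_i$ at independent arguments, and let $Y\in[0,1]$ be any random variable on the same probability space. H\"older's inequality gives
\begin{equation}\label{holder}
\E Y\le e^{-(R-c_0)d}\quad\Longrightarrow\quad\E[K_iY]\le e^{-c_0ds/(1+s)}.
\end{equation}

Let $\bar W(i,j)$ be the expected value of $W$ with $i$ workers and $j$ firms. Put $\bar V(i,j)=\bar W(i,j)-\bar W(i,j-1)$ and $L=\lceil ne^{-c_0d/4}\rceil$. We fix $N\in(n,n+n/d^2]$ such that
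\begin{align}
\bar V(n,N)-\bar V(n-1,N)&=O(d^3/n),\label{n1}\\
\bar V(n-1,N-1)-\bar V(n-2,N-1)&=O(d^3/n),\label{n2}\\
\bar V(n-1,N)-\bar V(n-1,N+L)&=O(Ld^3/n).\label{n3}
\end{align}
Such an $N$ exists because the left sides are nonnegative (Fact \ref{f:shapley}) and their sums over $N$ telescope to at most $d$, $d$ and $Ld$.

Write $\cN=\cM+w+f$, where $w$ is one of the workers and $f$ is one of the firms. Select an optimal partial matching of $\cN$ uniformly at random, and write $w\sim f$ if it matches $w$ with $f$. By symmetry, the expected distribution of matched pairs per worker is
\begin{equation}\label{mu}
\mu=N\,\Prob(w\sim f\mid w,f)\,\bM.
\end{equation}
Its marginals are at most $\bP$ and $(N/n)\bQ$, and its mass tends to one, so it satisfies (T1). Define the marginal contributions
\[
U(w)=W(\cM+w)-W(\cM),\qquad V(f)=W(\cM+f)-W(\cM).
\]
Let $V'(f)$ be computed like $V(f)$, from an independent copy of $\cM$. The next lemma says that $w$ and $f$ match essentially when $S\ge U+V$, and that $U$ and $V$ may be treated as independent. For $E\subset\mathbb{R}^2$, let $E^\delta$ be its closed $\delta$-neighborhood in the maximum norm.

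\begin{lemma}\label{lem:cavity}
For each $\delta\in(0,1)$ there is a function $\epsilon(w,f)\ge0$ with $N\int\epsilon\,d\bM\to0$ such that, conditionally on $(w,f)$ and for every closed $E\subset\mathbb{R}^2$,
\begin{align*}
\Prob\big(w\sim f,\ (U,V)\in E\big)&\le\Prob\big((U,V')\in E^\delta,\ U+V'\le S+2\delta\big)+\epsilon,\\
\Prob\big(w\sim f,\ (U,V)\in E^\delta\big)&\ge\Prob\big((U,V')\in E,\ U+V'\le S-3\delta\big)-\epsilon.
\end{align*}
\end{lemma}

\begin{proof}
\textbf{The matching rule.} If $w\sim f$, then $\bar S=W(\cN)-W(\cM)\ge U+V\ge0$ by Fact \ref{f:shapley}. Conversely, let $\mathcal{B}$ be the event that $\bar S>U+V+\delta$ although $w\not\sim f$. On $\mathcal{B}$ we have $W(\cN)-W(\cM)>U+V+\delta$, so neither $w$ nor $f$ is single. Say that $w\sim f_j$ and $w_i\sim f$. Then
\begin{align*}
W(\cN)&=\bar S(w,f_j)+\bar S(w_i,f)+W(\cM-w_i-f_j),\\
U&\ge\bar S(w,f_j)+W(\cM-f_j)-W(\cM),\\
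V&\ge\bar S(w_i,f)+W(\cM-w_i)-W(\cM).
\end{align*}
It follows that
\[
\Delta_{ij}:=W(\cM)+W(\cM-w_i-f_j)-W(\cM-w_i)-W(\cM-f_j)>\delta.
\]
Moreover $S(w_i,f)$, $S(w,f)$ and $S(w,f_j)$ are all nonnegative. We bound these three indicators by $e^S$, use (\ref{dens}), and integrate over $w$ and $f$, which are independent of $\cM$. A union bound over $(i,j)$ gives, for any one pair $(w_i,f_j)$ in $\cM$,
\[
N\Prob(\mathcal{B})\le e^{o(d)}\,\E\big[K_3(w_i,f_j);\ \Delta_{ij}>\delta\big].
\]
Since $\Delta_{ij}\ge0$, (\ref{n2}) gives $\Prob(\Delta_{ij}>\delta)=O(d^3/n)$. By (\ref{holder}), $N\Prob(\mathcal{B})\to0$.

\textbf{Independence.} Add to $\cM$ a number of independent firms that is uniform on $\{0,\dots,L-1\}$. Let $\tilde V(f)$ be the expected marginal contribution of $f$ to the enlarged market, given $\cM$. Then $\tilde V\le V$, and by (\ref{n3}) the mean of $V-\tilde V$ is exponentially small in $d$. If $\cM_L$ denotes $\cM$ with $L$ added firms, then
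\[
\int\tilde V\,d\bQ=L^{-1}\,\E[W(\cM_L)-W(\cM)\mid\cM].
\]
Removing one agent from $\cM$ changes the right side by at most $d/L$. By Fact \ref{f:shapley}, it moves $\tilde V(f)$ in the same direction for all $f$. Redrawing one agent thus changes $\tilde V$ by at most $2d/L$ in $L^1(\bQ)$.

Reveal the agents of $\cM$ one at a time. Let $h_k(f)$ be the conditional expectation, given the first $k$ agents, of the absolute change in $\tilde V(f)$ when agent $k$ is redrawn. Then $\int h_k\,d\bQ\le2d/L$. The function $Y(f,f')=\sum_k\E[h_k(f)h_k(f')]$ therefore satisfies, for large $d$,
\[
\iint Y\,d\bQ\,d\bQ\le3n(2d/L)^2\le e^{-(R-c_0)d}.
\]
Let $\chi$ take values in $[0,1]$ and have Lipschitz constant $1/\theta\ge1$. The martingale increments of $\chi(\tilde V(f))$ are bounded by $h_k(f)/\theta$. Hence the covariance of $\chi(\tilde V(f))$ and $\chi(\tilde V(f'))$ is at most $\theta^{-2}\min(Y,1)$ in absolute value. We apply (\ref{holder}) and return from $\tilde V$ to $V$, using the fact that $K_2\,\bQ\otimes\bQ$ has marginals $\bQ$. For some $c_1>0$, this gives
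\[
\iint\big|\mathrm{Cov}\big(\chi(V(f)),\chi(V(f'))\big)\big|\,K_2\,d\bQ\,d\bQ\le\theta^{-2}e^{-2c_1d}.
\]
All covariances here are over $\cM$ alone.

Let $\chi_1$ also take values in $[0,1]$, and let $\iota(w,f)$ be the sign of the covariance of $\chi_1(U(w))$ and $\chi(V(f))$. Two firms drawn independently from $e^{\ell(\xi,\cdot)}\bQ$, with $\xi\sim p^d$, have joint law $K_2\,\bQ\otimes\bQ$. By the Cauchy--Schwarz inequality,
\[
\int\big|\mathrm{Cov}(\chi_1(U),\chi(V))\big|e^\ell\,d\bM\le\Big(\int\mathrm{Var}\Big(\int\iota\,\chi(V)e^\ell\,d\bQ\Big)d\bP\Big)^{1/2}\le\theta^{-1}e^{-c_1d}.
\]
Let $\varrho(w,f)$ be the supremum of $|\E g(U,V)-\E g(U,V')|$ over $1$-Lipschitz functions $g:[0,d]^2\to[0,1]$. Interpolating $g$ by products of tent functions on a grid of mesh $\theta$ gives
\[
\int\varrho\,e^\ell\,d\bM\le4\theta+(d/\theta+2)^2\theta^{-1}e^{-c_1d}.
\]
This is exponentially small for $\theta=e^{-c_1d/4}$. By (\ref{dens}), $N\int\varrho\,\1\{S\ge0\}\,d\bM\to0$.

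Now put
\[
\epsilon=\1\{S\ne\bar S\}+\Prob(\mathcal{B}\mid w,f)+\1\{S\ge0\}\,\varrho/\delta.
\]
If $S<0$, both inequalities of the lemma are trivial. Otherwise they follow from the matching rule, on replacing the indicator of a closed set $K$ by $(1-\mathrm{dist}(\cdot,K)/\delta)_+$.
\end{proof}

\begin{lemma}\label{lem:gumbel}
The measure (\ref{mu}) is a threshold matching, with $H$ the distribution function of the sum of two independent standard Gumbel variables.
\end{lemma}

\begin{proof}
Let $U^+=W(\cN)-W(\cN-w)$ and $V^+=W(\cN)-W(\cN-f)$. Then $U^+-U=V^+-V\ge0$, and the mean of this difference vanishes by (\ref{n1}). If $w\sim f$, then $U^+=\bar S-V$ and $V^+=\bar S-U$. Define
\begin{align*}
\Gamma_w(s)&=N\int\Prob(S-V\ge s\mid w,f)\,\bQ(df),\\
T_w(z,s)&=N\int\Prob(w\sim f,\ U\le z,\ S-V\ge s\mid w,f)\,\bQ(df)\le1.
\end{align*}
By Lemma \ref{lem:cavity}, up to errors that vanish in $L^1(\bP)$ and do not depend on $z$ or $s$,
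\begin{equation}\label{sandwich}
\begin{aligned}
T_w(z,s)&\le\E\big[\1\{U\le z+\delta\}\,\Gamma_w(\max(U,s)-2\delta)\mid w\big],\\
T_w(z,s)&\ge\E\big[\1\{U\le z-\delta\}\,\Gamma_w(\max(U,s)+3\delta)\mid w\big].
\end{aligned}
\end{equation}

\textbf{The thresholds.} We first check that $U$ is regular, with $\omega=(x,\cM)$. If trait $r$ of $w$ is redrawn, she can keep her partner or stay single. So $U^+$ does not fall if she is single, and otherwise it falls by at most $|\log\kappa(\xi_r,\eta_r)|+|\log\kappa(\xi_r',\eta_r)|$, where $\eta$ belongs to her partner. This bound is tight, because $\log\kappa$ is dominated and the law of $\eta_r$ is at most $2q$. By the symmetry between $\xi$ and $\xi'$, the rise of $U^+$ is tight too. Since $U^+-U=o_P(1)$, $U$ is regular.

By symmetry among firms, $\Prob(w\text{ is matched},\ U^+\ge s\mid w)\le\Gamma_w(s)$. Hence, for $\gamma>0$,
\[
\Prob(\Gamma_w(U)\le\gamma)\le\Prob(\Gamma_w(U^+)\le\gamma)\le\gamma+o(1).
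\]
Let $\beta_\eta$ be $e^{d(R-\varepsilon)-\|\Phi\|}$ times the law of $V'(y,\eta)-\Phi(x,y)+d(R-\varepsilon)$, with $y\sim Q$. As $V'\ge0$, this kernel is normalized as in Lemma \ref{lem:ratio}, and $\Gamma_w=e^{o(d)}Z_\xi$. As $U\ge0$, the lemma applies to $U$ on the event $\{\Gamma_w(U)\ge1/d\}$. It gives, locally uniformly in $s$,
\[
\Gamma_w(U+s)=(1+o_P(1))\,e^{-s}\,\Gamma_w(U).
\]
The lower bound in (\ref{sandwich}) with $z=\infty$ and $s=-\infty$ gives $\E\Gamma_w(U+3\delta)\le1+o(1)$. Thus $\log\Gamma_w(U)=O_P(1)$. Put
\[
a(w)=\sup\{s:\Gamma_w(s)\ge1\}.
\]
Then $a=U+\log\Gamma_w(U)+o_P(1)$. So $a$ is regular, $a\ge-O_P(1)$, and
\begin{equation}\label{expo}
\Gamma_w(a(w)+s)\to e^{-s}\quad\text{in probability.}
\end{equation}
By monotonicity this is uniform on half-lines $[s_0,\infty)$. A change of observed type moves $S$, and hence $a$, by at most $2\|\Phi\|$. We define $b(f)$ symmetrically, and it has the same properties.

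\textbf{The Gumbel law.} Let $F_w$ be the distribution function of $U-a(w)$ given $w$. By symmetry among firms, $T_w(\infty,s)=\Prob(U^+\ge s\mid w)+o_P(1)$, uniformly in $s$. By a diagonal argument, there are sets of workers of probability tending to one on which the following vanish uniformly: this error, $\E[U^+-U\mid w]$, and the errors in (\ref{sandwich}) and (\ref{expo}) for each rational $\delta$ and $s_0$. Let $F$ be a limit, as a law on $[-\infty,\infty]$, of $F_w$ along workers in these sets. At its continuity points, (\ref{sandwich}) and (\ref{expo}) give
\[
1-F(s)=\int e^{-\max(z,s)}F(dz)=\int_s^\infty e^{-z}F(z)\,dz.
\]
So $F'(s)=e^{-s}F(s)$ and $F(s)\to1$ as $s\to\infty$. The only solution is $F(s)=\exp(-e^{-s})$. Hence $F_w$ converges uniformly to the Gumbel law, in probability. The same holds for the law of $V-b(f)$ given $f$.

\textbf{Tightness.} Put $t=S-a-b$, and work under the measure $N\Prob(w\sim f,\,\cdot\,)$, whose marginal on $(w,f)$ is $\mu$. Outside a set of vanishing measure, $t=(V^+-b)+(U-a)$. By symmetry, the laws of $U^+-a$ and $V^+-b$ under this measure are at most twice their laws under $\Prob$, so they are tight. Since $U\le U^+$, it remains to bound $U-a$ from below. By (\ref{sandwich}) and (\ref{expo}), the event $\{U-a\le z,\ U^+-a\ge s\}$ has measure at most $F(z+\delta)e^{-s+2\delta}+o(1)$. Letting $z\to-\infty$ and then $s\to-\infty$ shows that $t$ is tight.

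\textbf{Verification.} Choose sets of workers and firms, of probability tending to one, on which the Gumbel approximations are uniform and $a,b\ge-\sqrt d$. Let $u/N$ and $v$ be their indicators. On pairs with $uv>0$, Lemma \ref{lem:cavity} with $E=\mathbb{R}^2$ gives
\[
H(t-3\delta)-o(1)-\epsilon\le\Prob(w\sim f\mid w,f)\le H(t+2\delta)+o(1)+\epsilon.
\]
The lower bound shows that $\int_{|t|\le M}uv\,d\bM\le(1+o(1))/H(-M-3)$. Since $H$ is uniformly continuous and $\delta$ is arbitrary, (T2) follows. We have already proved (T1) and (T3). In the notation of Lemma \ref{lem:logit}, the worker's threshold is $a+d(R-\varepsilon)$, and (T4) holds because $Ne^{-d(R-\varepsilon)+2\sqrt d}=e^{o(d)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assign}]
Let $\Phi$ and $\Phi'$ be uniformly bounded sequences, and choose $N$ for $\Phi$. The matching of $\cN$ that is optimal for $\Phi$ is feasible for $\Phi'$. By (\ref{compare}), Lemmas \ref{lem:logit} and \ref{lem:gumbel}, and Fact \ref{f:logit},
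\begin{align*}
\E\cV(\Phi')-\E\cV(\Phi)&\ge\int(\Phi'-\Phi)\,d\pi_\Phi-o(1)\\
&\ge\cW(\Phi')-\cW(\Phi)-\tfrac12\|\Phi'-\Phi\|^2-o(1).
\end{align*}
Add these inequalities along $k$ equal steps from $0$ to $\Phi$, and likewise from $\Phi$ to $0$. Since $\cW(0)=0$, we get
\[
|\E\cV(\Phi)-\E\cV(0)-\cW(\Phi)|\le\|\Phi\|^2/(2k)+o(1).
\]
By Fact \ref{f:ineq}, the variance of $W(\cN)/n$ is $O(d^2/n)$. With (\ref{compare}), this proves (i) along every uniformly bounded sequence, that is, uniformly on bounded sets of surplus functions.

Now let $|\Phi|\le g_1+g_2$. Truncation at $\pm M$ changes $\Phi$ by at most $(g_1-M/2)_++(g_2-M/2)_+$. It therefore changes $\cW$, and $\cV$ in $L^1$, by at most the mean of this sum, which vanishes as $M\to\infty$. Hence (i) holds for $\Phi+g$, uniformly over $\|g\|\le1$.

For (ii), let $\|g\|\le1$ and $\theta\in(0,1)$. Up to an error that vanishes in $L^1$ uniformly in $g$,
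\[
\theta\int g\,d\hat\pi\le\cV(\Phi+\theta g)-\cV(\Phi)=\cW(\Phi+\theta g)-\cW(\Phi)\le\theta\int g\,d\pi_\Phi+\frac{\theta^2}2.
\]
Apply this to $g$ and $-g$, divide by $\theta$, and let $\theta\to0$.
\end{proof}

\subsection{Identification Problem}

The limit $\pi_\Phi$ determines $\Phi/\sigma$ up to one-sided terms, since its log-density equals $\Phi/\sigma$ up to such terms. The matched pairs of one market are not independent, but Theorem \ref{thm:assign} concerns their empirical distribution. Estimators designed for the logit model can therefore be applied to a single market.

\begin{theorem}\label{thm:ident}
Let Assumptions 1 to 4 hold in the assignment market.

(i) If $P$ and $Q$ have finite supports, then for all types in these supports, in probability,
\[
\log\frac{\hat\pi(x,y)\hat\pi(x',y')}{\hat\pi(x,y')\hat\pi(x',y)}\to\frac{\Phi(x,y)+\Phi(x',y')-\Phi(x,y')-\Phi(x',y)}{\sigma}.
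\]

(ii) Let $P=N(0,\Sigma_X)$ and $Q=N(0,\Sigma_Y)$ be nondegenerate, and let $\Phi=x^{\top}Ay$. With hats denoting second moments under $\hat\pi$, the estimator of \cite{BG} satisfies, in probability,
\[
\hat\Sigma_X^{-1}\hat\Sigma_{XY}\big(\hat\Sigma_Y-\hat\Sigma_{XY}^{\top}\hat\Sigma_X^{-1}\hat\Sigma_{XY}\big)^{-1}\to A/\sigma.
\]
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{thm:assign}(ii) and the form of the density of $\pi_\Phi$. For (ii), the entries of $xy^\top$ are dominated, so truncation extends Theorem \ref{thm:assign}(ii) to them. The limit $\pi_\Phi$ is a nondegenerate Gaussian, as found in \cite{BG}. For completeness, whitening and a singular value decomposition reduce the problem to independent scalar pairs. If $s_i$ are the singular values of $\Sigma_X^{1/2}A\Sigma_Y^{1/2}$, the Gaussian coupling with correlations $\rho_i\in[0,1)$ given by
\begin{equation}\label{corr}
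\rho_i/(1-\rho_i^2)=s_i/\sigma
\end{equation}
has a density of the form in Fact \ref{f:logit}. For a Gaussian law, the population version of the estimator is the mixed second derivative of the log-density. Here that derivative is $A/\sigma$.
\end{proof}

Theorem \ref{thm:assign} does not require $x$ and $y$ to be fully observed. They may include separable shocks with any integrable distribution, or a fixed number of hidden traits that are correlated with the observed ones. The data then converge to a marginal of $\pi_\Phi$, which need not be logit. Omitted variables of this kind can still bias the estimates.

\subsection{Comparative Statics}

Neither $\sigma$ nor $\cV(0)$ depends on $(\Phi,P,Q)$. By Theorem \ref{thm:assign}, a change in technology or in the composition of the populations therefore has asymptotically the same effect on sorting and on welfare as in (\ref{logit}) with $\sigma$ fixed. Market size is different. It has no effect on sorting in a separable model with a continuum of agents, whereas here it determines $\sigma$. For bounded $\psi$, Fact \ref{f:family} shows that $\sigma$ falls as $R$ rises. Gaussian traits give a closed form.

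\begin{theorem}\label{thm:cs}
Let $p=q=N(0,1)$ and $\psi=\lambda\xi\eta$ with $\lambda>0$. Let $\Phi$ be dominated, and let $d^{-1}\log n\to R\in(0,\infty)$. Then Assumptions 1 to 3 hold, with
\[
\sigma=\frac{\lambda e^{-2R}}{\sqrt{1-e^{-2R}}},\qquad\frac{\partial\log\sigma}{\partial R}=-\frac{2-e^{-2R}}{1-e^{-2R}}.
\]
In the setting of Theorem \ref{thm:ident}(ii), each nonzero canonical correlation of the limiting observed matching increases strictly from $0$ to $1$ as $R$ goes from $0$ to $\infty$.
\end{theorem}

\begin{proof}
The function $\psi$ is dominated, and the double difference $\lambda(\xi_1-\xi_2)(\eta_1-\eta_2)$ has a density. By (\ref{corr}), the logit equilibrium for one trait is Gaussian, with correlation $\rho$ given by $\rho/(1-\rho^2)=\lambda/\sigma$. Its mutual information is $-\frac12\log(1-\rho^2)$, which equals $R$ when $\rho^2=1-e^{-2R}$. Since $\log\kappa$ is quadratic, the moment condition holds for small $\tau$. The formulas follow, and the last statement is a consequence of (\ref{corr}).
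\end{proof}

The hidden surplus of a random pair has variance $\lambda^2d$, which diverges while $\sigma$ stays finite. A logit scale should therefore not be read as the standard deviation of the unobserved surplus. It describes the upper tail of that surplus at the level reached by actual matches.

\section{Conclusion}\label{sec:concl}

Separability and extreme value shocks are sufficient for the logit matching model, but the model does not need them. When partners interact through many hidden traits, frictionless assignment and random search both lead to the same logit pattern on observed types, with a scale set by the thickness of the market.

The results have limits. Hidden traits are identically distributed and independent, the limit has no singles, and the search theorem requires bounded payoffs. We give no rate of convergence, and we do not treat the cases in which $d^{-1}\log n$ tends to zero or reaches $R(0+)$. A rate would show how many traits are needed in practice, and it is the natural next step toward inference.

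\appendix
\section*{Appendix: Standard Facts}

\begin{fact}\label{f:logit}
For a dominated $\Phi$, problem (\ref{logit}) has a unique solution. It is the only coupling with density $\exp\{(\Phi-a-b)/\sigma\}$ for integrable $a(x)$ and $b(y)$. If $\Phi$ is bounded, $a$ and $b$ can be taken bounded by a universal multiple of $\|\Phi\|$. For $\sigma=1$ and bounded $g$,
\[
0\le\cW(\Phi+g)-\cW(\Phi)-\int g\,d\pi_\Phi\le\tfrac12\|g\|^2.
\]
\end{fact}

For the first three statements see \cite{Nu}. They imply that $\E_\pi\Phi-I(\pi)=\cW(\Phi)-\mathrm{KL}(\pi\,|\,\pi_\Phi)$ for every coupling $\pi$, where $\mathrm{KL}$ is relative entropy. Hence $\cW(\Phi+g)-\cW(\Phi)\le\log\int e^gd\pi_\Phi$, and Hoeffding's lemma gives the upper bound. The lower bound holds because $\pi_\Phi$ is feasible.

\begin{fact}\label{f:family}
Let $g$ be a bounded function of one pair of traits that is not almost everywhere a sum of one-sided functions. Let $\kappa_\theta$ be the logit density for $(p,q,\theta g)$ at scale one. Then $m(\theta)=\int g\kappa_\theta\,dp\,dq$ and $J(\theta)=\int\kappa_\theta\log\kappa_\theta\,dp\,dq$ are continuous and strictly increasing on $[0,\infty)$, and $J(0)=0$.
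\end{fact}

Indeed, by Fact \ref{f:logit} the convex function $\theta m(\theta)-J(\theta)$ is differentiable with derivative $m$, which gives continuity. The optimizers for $\theta<\theta'$ differ, so uniqueness gives
\[
\theta\,(m(\theta')-m(\theta))<J(\theta')-J(\theta)<\theta'\,(m(\theta')-m(\theta)).
\]
Both monotonicity statements follow.

\begin{fact}[Shapley \cite{Sh}]\label{f:shapley}
In an assignment market where agents may stay single, the marginal contribution of an agent weakly increases when an agent is added to the other side. It weakly decreases when an agent is added to the same side.
\end{fact}

\begin{fact}[see \cite{BLM}]\label{f:ineq}
1. For a probability measure $\nu$ with marginals $\nu^r$ and probability measures $q_r$, one has $\sum_r\|\nu^r-q_r\|^2\le2\,\mathrm{KL}(\nu\,|\otimes_rq_r)$.

2. Let $g$ be a function of $k$ independent variables that changes by at most $c$ when one of them is changed. Then $\mathrm{Var}\,g\le kc^2$ and $\Prob(|g-\E g|\ge s)\le2\exp\{-2s^2/(kc^2)\}$.
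\end{fact}

\end{document}
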